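\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\scal}[2]{\left<#1,#2\right>}

\title{\bf On the sign of spherical harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
According to the symmetry conjecture, the sets on which a spherical
harmonic of degree $n$ on $\bbS^2$ is positive and negative have
asymptotically equal areas. We prove that the conjecture cannot hold with
any power rate: for all large even $n$, the two areas can differ by at least
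$\exp(-C\sqrt{\log n})$. We also show that its local version fails on
caps of radius $n^{-\delta}$ for every $\delta>0$, and we find the sharp
exponential order of the probability of such a failure for a random
harmonic. The construction uses an odd number of waves whose phases cancel
to a high order. We prove that on $\bbS^2$ they never cancel exactly.
\end{abstract}

\section*{Introduction}

This article is concerned with the areas of the two parts into which the
nodal set of a spherical harmonic divides $\bbS^2$.

Let $\cH_n$ be the space of complex spherical harmonics of degree $n$,
$\cH_n^\bbR$ be the space of the real ones, and $\sigma$ be the invariant
probability measure on $\bbS^2$. The {\it defect} of $u\in\cH_n^\bbR$ on a
set $X$ is
\[
D_X(u)=\frac1{\sigma(X)}\int_X\sgn u\,d\sigma .
\]
We write $D(u)$ if $X=\bbS^2$, and put
\[
D_n=\sup_{u\in\cH_n^\bbR}|D(u)|
=\sup_{u\in\cH_n^\bbR}\big|\sigma\{u>0\}-\sigma\{u<0\}\big|.
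\]
Gichev \cite{Gi} gave two-sided bounds, valid for all $u\in\cH_n^\bbR$, for
the length of the nodal set and for the inner radius of its complement. The
corresponding extremal problem for the area is much less understood.
Harmonics of odd degree are odd functions, so $D_n=0$ for odd $n$. By a
theorem of Donnelly and Fefferman \cite{DF}, $\sup_n D_n<1$. The
{\it symmetry conjecture} for $\bbS^2$ (\cite[Conjecture~1.4]{MT2}) says that
$D_n\to0$. Mart\'{\i}nez and Torres de Lizaur showed that the analogous
statement is false on the flat three-dimensional torus (\cite{MT1}), and
they verified the conjecture for the standard basis of $\cH_n^\bbR$
(\cite{MT2}). Marinucci and Wigman \cite{MaW} proved that the defect of a
Gaussian harmonic of even degree has variance of order $n^{-2}$. Hence
$D_n\geq c/n$ for large even $n$, which is the best lower bound that I have
found in the literature.

Our main result (Theorem~\ref{main}) is the inequality
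\begin{equation}\label{intro}
D_n\geq\exp\big(-C\sqrt{\log n}\,\big)
\end{equation}
for all sufficiently large even $n$. This determines $D_n$ on the power
scale: the exponent is $0$, not $-1$. In particular, no estimate
$D_n=O(n^{-\varepsilon})$ with $\varepsilon>0$ is true. The conjecture
itself is neither proved nor disproved here.

There is also a local problem. Nazarov, Polterovich, and Sodin \cite{NPS}
constructed harmonics whose sign is strongly unbalanced on certain shrinking
caps. Muirhead and Wigman (\cite[Section~1.4]{MuW}) studied the probability
that a Gaussian harmonic has defect greater than a small constant on a
given cap of radius $r$. They proved that it is at most $e^{-cnr}$ for
$r\geq1/n$, and at least $e^{-C(nr)^2}$ for $C/n\leq r<1/(C\sqrt n)$. We show
that, for any $\delta>0$, a defect of constant size occurs in the whole range
$1/n\leq r\leq n^{-\delta}$, and that their upper bound has the right order
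there (Theorem~\ref{caps}).

The source of asymmetry is a resonance of an odd number of waves. In the
plane, three waves whose directions make angles $2\pi/3$ have phases with
zero sum; this gives the classical hexagonal pattern. The curvature of the
sphere destroys this relation, and no other can replace it: the sum of an
odd number of real analytic solutions of the equation $|\nabla S|=1$ on a
domain in $\bbS^2$ is never constant (Theorem~\ref{parity}). This follows
from the converse of Abel's theorem, since the conic $z_1^2+z_2^2+z_3^2=0$
has no real points. Nevertheless, the sum of $3N+2$ solutions, with $N$ odd,
can vanish to an order greater than $N$. Such a resonance is effective on a
cap of radius about $n^{-1/N}$, where it produces a defect $C^{-N}$. Away from
the cap and its antipode, we make the sign symmetric by adding a very large
multiple of the sectoral harmonic $(x_2+ix_3)^n$. The choice
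$N\approx\sqrt{\log n}$ leads to (\ref{intro}).

Throughout, $C$ denotes positive absolute constants, which may differ from
one formula to another, and $\|\cdot\|$ is the norm in $L^2(\sigma)$.

\section{A formula for the mean of the sign}

The following lemma computes a coefficient of the standard Hermite expansion
of the function $\sgn$ (for the use of this expansion in the study of the
defect, see \cite{Ro}). A complex Gaussian variable $c$ is called
{\it standard} if its law is rotation invariant and $\bbE|c|^2=1$. For odd
$J$, set
\[
\kappa_J=\frac{(-1)^{(J-1)/2}}{\pi}\,\Gamma\Big(\frac J2\Big),\qquad
b_J=\frac12\,|\kappa_J|\,(5J)^{-J/2}.
\]
By the Stirling formula,
\begin{equation}\label{bJ}
b_J\geq C^{-J}.
\end{equation}

\begin{lemma}\label{gauss}
Let $J$ be odd and $c_0,\dots,c_J$ be independent standard complex Gaussian
variables. For any nonzero $z=(z_0,\dots,z_J)\in\bbC^{J+1}$,
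\begin{equation}\label{mean}
\bbE\Big(\bar c_1\cdots\bar c_J\,\sgn\Re\sum_{j=0}^Jc_jz_j\Big)
=\kappa_J\,\frac{z_1\cdots z_J}{|z|^J}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\xi=|z|^{-1}\sum_jc_jz_j$ and $\zeta_j=c_j-\xi\bar z_j/|z|$. Then $\xi$
is standard, the vector $\zeta$ is independent of $\xi$, and the law of
$\zeta$ is invariant under multiplication by $e^{i\theta}$. Therefore every
monomial of positive degree in $\bar\zeta_1,\dots,\bar\zeta_J$ has mean zero,
and
\[
\bbE(\bar c_1\cdots\bar c_J\mid\xi)=\bar\xi^{\,J}\,
\frac{z_1\cdots z_J}{|z|^J}.
\]
Since $|\xi|$ and $\arg\xi$ are independent,
\[
\bbE\big(\bar\xi^{\,J}\sgn\Re\xi\big)
=\Gamma\Big(\frac J2+1\Big)\cdot\frac1{2\pi}\int_0^{2\pi}
e^{-iJ\theta}\sgn\cos\theta\,d\theta .
\]
The second factor is $2(-1)^{(J-1)/2}/(\pi J)$, so the product is $\kappa_J$.
\end{proof}

We shall take for $z_j$ the values of harmonics $f_j\in\cH_n$. The product
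$f_1\cdots f_J$ then has to be nearly constant on a cap. The variable $z_0$
enters only the denominator in (\ref{mean}), so $f_0$ can serve as a cutoff.

\section{Resonances of high order}

We use the Mercator coordinates $(\varphi,s)$ on $\bbS^2$:
\[
x=\Big(\frac{\cos\varphi}{\cosh s},\frac{\sin\varphi}{\cosh s},\tanh s\Big).
\]
The metric is $(d\varphi^2+ds^2)/\cosh^2s$. Let $B(r)$ be the cap of radius
$r$ centered at $o=(1,0,0)$. If $r\leq1$, then
\begin{equation}\label{box}
|\varphi|\leq r,\quad|s|\leq2r\quad\mbox{on}\quad B(r).
\end{equation}
For a unit vector $e=(\mu,a)\in\bbR^2$ with $a\neq0$, set
\begin{equation}\label{phase}
S_e(\varphi,s)=\mu\varphi+\int_0^sa\sqrt{1-\frac{\tanh^2t}{a^2}}\,dt,
\qquad|s|<|a|.
\end{equation}
Then $|\nabla S_e|=1$ and $\nabla S_e(o)=e$.

To make a sum of such functions small, one needs numbers with many vanishing
power sums, as in the Prouhet--Tarry--Escott problem. They need not be
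integers here, and the vertices of a regular polygon provide them.

\begin{lemma}\label{reson}
Let $N\geq3$ be odd and $J=3N+2$. There exist unit vectors
$e_j=(\mu_j,a_j)$, $j=1,\dots,J$, such that $|a_j|\geq\frac1{2N}$ and
\begin{equation}\label{small}
\Big|\sum_{j=1}^JS_{e_j}(\varphi,s)\Big|\leq(2N|s|)^{N+1}
\quad\mbox{for}\quad|s|\leq\frac1{4N}.
\end{equation}
\end{lemma}

\begin{proof}
Let $t_l=\cos\frac{2\pi l}N$, $l=1,\dots,N$. Since $N$ is odd,
$|t_l|\geq\sin\frac\pi{2N}\geq\frac1N$. If $q$ is odd and $0<q<N$, then no
frequency of the trigonometric polynomial $\cos^q\theta$ is divisible by
$N$. Hence
\begin{equation}\label{sums}
\sum_{l=1}^Nt_l^q=0,\qquad q=1,3,\dots,N-2.
\end{equation}
Put $\alpha_l=1/(2Nt_l)$, so that $\frac1{2N}\leq|\alpha_l|\leq\frac12$. For
each $l$, take the three vectors
\[
\big(\sqrt{1-\alpha_l^2},\,\alpha_l\big),\quad
\big(-\sqrt{1-\alpha_l^2},\,\alpha_l\big),\quad
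\big(\varepsilon_l\sqrt{1-4\alpha_l^2},\,-2\alpha_l\big),
\]
where $\varepsilon_l=1$ if $l<N/2$ and $\varepsilon_l=-1$ otherwise. These
are $e_1,\dots,e_{3N}$; repetitions are allowed. Since
$\alpha_l=\alpha_{N-l}$ for $l<N$, the sum of their first coordinates is
$-2h$, where $h=\frac12\sqrt{1-N^{-2}}$. The last two vectors are
$(h,\pm\sqrt{1-h^2})$.

Now $\sum_j\mu_j=0$, and the integrals in (\ref{phase}) for the last two
vectors cancel each other. Thus $S=\sum_jS_{e_j}$ depends only on $s$ and
$S(0)=0$. Writing $\sqrt{1-w}=\sum_{p\geq0}\gamma_pw^p$, where
$|\gamma_p|\leq1$, we get
\[
S'(s)=\sum_{p\geq0}\gamma_p\tanh^{2p}s\,\sum_{j=1}^{3N}a_j^{1-2p}.
\]
For $p=0$, the inner sum is $\sum_l(\alpha_l+\alpha_l-2\alpha_l)=0$. For
$p\geq1$, it is a multiple of $\sum_lt_l^{2p-1}$, which vanishes for
$2p<N+1$ by (\ref{sums}). Consequently, if $2N|s|\leq\frac12$, then
\[
|S'(s)|\leq3N\sum_{2p\geq N+1}(2N|s|)^{2p}\leq4N(2N|s|)^{N+1}.
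\]
Integration gives (\ref{small}).
\end{proof}

\begin{remark}\rm\label{order}
The order of vanishing is optimal for the family (\ref{phase}), up to a
constant factor. Suppose that a sum of $J$ functions $S_{e_j}$ is
$O(s^{2J})$ on the meridian $\varphi=0$. Then $\sum_ja_j^{1-2p}=0$ for
$p=0,\dots,J-1$. Collect the terms with equal $|a_j|$. The Vandermonde
determinant shows that each value $a$ occurs as often as $-a$, so $J$ is
even.
\end{remark}

\section{Construction of harmonics with prescribed phases}

Set $k=\sqrt{n(n+1)}$. We need the usual WKB approximation of the associated
Legendre functions, with control of the dependence on all parameters.

\begin{lemma}\label{wave}
Let $e=(\mu,a)$ be a unit vector, $L$ be a positive even integer,
$6L\leq ka^2$, and $0<r\leq|a|/4$. There exists $f\in\cH_n$ such that
\[
\big|f-e^{ikS_e}\big|\leq\frac{CLr}{|a|}\quad\mbox{on}\quad B(r),\qquad
\|f\|^2\leq\frac CL .
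\]
\end{lemma}

\begin{proof}
Using the reflection $s\to-s$, we may assume $a>0$. Let $I$ be a set of $L$
consecutive integers $m$ satisfying $|m-k\mu|\leq L$. For $m\in I$,
\begin{equation}\label{am}
\Big|1-\frac{m^2}{k^2}-a^2\Big|\leq\frac{3L}k\leq\frac{a^2}2.
\end{equation}
In particular, $|m|<k$, so $|m|\leq n$. Put $a_m=\sqrt{1-m^2/k^2}$. The space
$\cH_n$ contains the function $e^{im\varphi}y_m(s)$, where $y_m$ is a real
multiple of $P_n^{|m|}(\tanh s)$. It has the parity of $n-m$ and satisfies
\[
y_m''+k^2(a_m^2-\tanh^2s)\,y_m=0.
\]
We normalize it by $y_m(0)=1$ if $n-m$ is even and by $y_m'(0)=ka_m$ if
$n-m$ is odd.

Let $|s|\leq a/2$. By (\ref{am}), $p(s)=\sqrt{a_m^2-\tanh^2s}\geq a/2$. Set
\[
\theta_m(s)=k\int_0^sp(t)\,dt,\qquad
w=\Big(y_m-\frac{iy_m'}{kp}\Big)e^{-i\theta_m}.
\]
Then $w(0)=1$ in the even case and $w(0)=-i$ in the odd case. The equation
for $y_m$ gives $w'=\frac{p'}p\cdot\frac{iy_m'}{kp}e^{-i\theta_m}$, whence
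$|w'|\leq|p'/p|\,|w|$. Since $p$ decreases in $|s|$, the Gronwall inequality
yields
\[
|w(s)-w(0)|\leq\frac{p(0)}{p(s)}-1\leq\frac{2s^2}{a^2}.
\]
Thus $y_m=\Re(we^{i\theta_m})$ differs by at most $2s^2/a^2$ from
$\cos\theta_m$ in the even case and from $\sin\theta_m$ in the odd case. Let
$\theta(s)=kS_e(0,s)$. By (\ref{am}), $|\theta_m-\theta|\leq3L|s|/a$; also,
$|m\varphi-k\mu\varphi|\leq L|\varphi|$. In view of (\ref{box}), on $B(r)$ the
function $e^{im\varphi}y_m$ is within $CLr/a$ of
$e^{ik\mu\varphi}\cos\theta$ or $e^{ik\mu\varphi}\sin\theta$, respectively.
Hence the first inequality of the lemma holds for
\[
f=\frac2L\Big(\sum_{m\in I,\ n-m\ {\rm even}}e^{im\varphi}y_m
+i\sum_{m\in I,\ n-m\ {\rm odd}}e^{im\varphi}y_m\Big).
\]

The summands are orthogonal, so the second inequality will follow from the
bound $\|y_m\|\leq C$. Consider
\[
Q=(y_m')^2+k^2(a_m^2-\tanh^2s)y_m^2
=(y_m')^2-m^2y_m^2+\frac{k^2y_m^2}{\cosh^2s}.
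\]
We have $Q(0)=k^2a_m^2$ and $Q'=-k^2y_m^2(\tanh^2s)'$. Further, $Q(s)\to0$ as
$s\to\infty$, because $y_m$ and
$|\nabla(e^{im\varphi}y_m)|^2=((y_m')^2+m^2y_m^2)\cosh^2s$ are bounded. In the
variable $x_3=\tanh s$, this means that
\[
\int_0^12x_3\,y_m^2\,dx_3=a_m^2\leq\frac32a^2 .
\]
Since $|y_m|\leq\frac32$ for $|s|\leq a/2$,
\[
\|y_m\|^2=\int_0^1y_m^2\,dx_3\leq\frac94+\frac{3a^2}{4\tanh(a/2)}\leq C.
\qedhere
\]
\end{proof}

\begin{proposition}\label{lock}
There is an absolute constant $\eta>0$ with the following property. Let
$N\geq3$ be odd, $J=3N+2$, $L$ be a positive even integer, $r>0$, and
\begin{equation}\label{cond}
N^2Lr\leq\eta,\qquad N^2L\leq\eta n,\qquad n(4Nr)^{N+1}\leq\eta.
\end{equation}
Then there exist $f_1,\dots,f_J\in\cH_n$ such that $\|f_j\|^2\leq C/L$ and
\begin{equation}\label{locked}
|f_j|\leq2,\qquad\Re(f_1\cdots f_J)\geq\frac12\qquad\mbox{on}\quad B(r).
\end{equation}
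\end{proposition}

\begin{proof}
Take the vectors $e_j$ of Lemma~\ref{reson}. Since $|a_j|\geq\frac1{2N}$ and
$J\leq4N$, for small $\eta$ the first two conditions allow us to apply
Lemma~\ref{wave} to each $e_j$, and they give
$|f_j-e^{ikS_{e_j}}|\leq\frac1{10J}$ on $B(r)$. Hence $|f_j|\leq2$ there, and
$f_1\cdots f_J$ differs from $\exp(ik\sum_jS_{e_j})$ by at most
$e^{1/10}-1<\frac14$. By (\ref{box}), (\ref{small}), and the third condition,
$k|\sum_jS_{e_j}|\leq2\eta\leq\frac14$ on $B(r)$. Thus
$|f_1\cdots f_J-1|\leq\frac12$.
\end{proof}

\section{Lower bounds for the defect}

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every sufficiently large
even $n$, some $u\in\cH_n^\bbR$ satisfies
\[
\sigma\{u>0\}-\sigma\{u<0\}\geq\exp\big(-C\sqrt{\log n}\,\big).
\]
\end{theorem}

\begin{proof}
Choose an odd $N$ with $\sqrt{\log n}\leq N\leq\sqrt{\log n}+2$ and put
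\[
J=3N+2,\qquad L=2,\qquad r=e^{-2N}.
\]
For $N\geq3$ we have $4Nr\leq e^{-N}$, so
$n(4Nr)^{N+1}\leq ne^{-N^2-N}\leq e^{-N}$. Hence (\ref{cond}) holds for large
$n$. Let $f_1,\dots,f_J$ be given by Proposition~\ref{lock}. The reproducing
kernel of $\cH_n$ equals $2n+1$ on the diagonal; therefore
\begin{equation}\label{sup}
|f_j|\leq\sqrt{2n+1}\,\|f_j\|\leq C\sqrt n\quad\mbox{on}\quad\bbS^2.
\end{equation}
Set
\[
f_0(x)=\Big(\frac{x_2+ix_3}{\sin(r/2)}\Big)^n,\qquad
G=\frac{f_1\cdots f_J}{(|f_0|^2+\dots+|f_J|^2)^{J/2}}.
\]
Then $f_0\in\cH_n$, and $|x_2+ix_3|$ is the sine of the distance from $x$ to
$o$. Since $n$ is even, all the functions $f_j$ are even, and so is $G$. The
denominator has no zeroes, because $f_0$ vanishes only at $\pm o$ and
$f_1(o)\neq0$.

We estimate $G$ on three sets. By (\ref{locked}), $\Re G\geq0$ on $\pm B(r)$.
On $\pm B(r/2)$ we have $|f_0|\leq1$, so
\[
\Re G\geq\tfrac12(4J+1)^{-J/2}\geq\tfrac12(5J)^{-J/2}.
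\]
Outside $B(r)\cup(-B(r))$ we have $|f_0|\geq(2\cos\frac r2)^n\geq(3/2)^n$,
and (\ref{sup}) gives
\[
|G|\leq\frac{|f_1|}{|f_0|}\leq C\sqrt n\,\Big(\frac23\Big)^n.
\]

Let $u_c=\Re\sum_{j=0}^Jc_jf_j\in\cH_n^\bbR$, where $c_j$ are as in
Lemma~\ref{gauss}. Integrating (\ref{mean}) over the sphere, we obtain
\[
\bbE\big(\bar c_1\cdots\bar c_J\,D(u_c)\big)=\kappa_J\int G\,d\sigma .
\]
Since $\bbE|c_1\cdots c_J|\leq1$, it follows that
\[
D_n\geq|\kappa_J|\int\Re G\,d\sigma\geq
2b_J\,\sigma(B(r/2))-C|\kappa_J|\sqrt n\,\Big(\frac23\Big)^n.
\]
Here $\sigma(B(r/2))=\sin^2(r/4)$, so the first term is at least $C^{-N}$ by
(\ref{bJ}). The second term is exponentially small in $n$, as
$|\kappa_J|\leq J^J$ and $J=O(\sqrt{\log n})$. This proves (\ref{intro}). It
remains to choose $u$ with $|D(u)|\geq D_n/2$ and to change its sign if
necessary.
\end{proof}

\begin{corollary}
As $n\to\infty$ along the even integers, $\log D_n/\log n\to0$.\qed
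\end{corollary}

If $N$ is kept fixed, the same harmonics give a defect of constant size on a
cap. Let $g$ be the Gaussian random element of $\cH_n^\bbR$ with density
proportional to $\exp(-\frac{2n+1}2\|u\|^2)$. Its law is rotation invariant,
and $g(x)$ is a standard real Gaussian variable for each $x\in\bbS^2$.

\begin{theorem}\label{caps}
For every $\delta\in(0,1)$ there are constants $A_\delta$ and $n_\delta$ such
that
\begin{equation}\label{ldp}
\Pr\big\{D_{B(r)}(g)\geq e^{-C/\delta}\big\}\geq e^{-A_\delta nr}
\end{equation}
for $n\geq n_\delta$ and $1/n\leq r\leq n^{-\delta}$. In particular, for any
cap $B$ of such a radius there exists $u\in\cH_n^\bbR$ with
$D_B(u)\geq e^{-C/\delta}$.
\end{theorem}

Here $n$ may have either parity. By the upper bound of \cite{MuW} quoted in
the introduction, the order $nr$ in (\ref{ldp}) is sharp.

\begin{proof}
Fix an odd $N$ with $2/\delta<N\leq2/\delta+2$. Then $J=3N+2\leq14/\delta$.
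Let $L$ be the greatest even integer not exceeding $\eta/(N^2r)$. For large
$n$ and all $r$ in the given range, $L\geq2$, $L\geq\eta/(2N^2r)$, and
(\ref{cond}) holds. Proposition~\ref{lock} gives harmonics $f_j$ which satisfy
(\ref{locked}) and $\|f_j\|^2\leq CN^2r$.

Write $B=B(r)$ and $w_c=\Re\sum_{j=1}^Jc_jf_j$, where the variables $c_j$ are
as in Lemma~\ref{gauss} and are independent of $g$. For fixed $x$, $g(x)$ has
the same law as $\Re(\sqrt2\,c_0)$. Hence (\ref{mean}) with $z_0=\sqrt2$ and
(\ref{locked}) imply
\[
\big|\bbE\big(\bar c_1\cdots\bar c_J\,D_B(g+w_c)\big)\big|
=\frac{|\kappa_J|}{\sigma(B)}\,\Big|\int_B
\frac{f_1\cdots f_J}{(2+\sum_j|f_j|^2)^{J/2}}\,d\sigma\Big|\geq b_J.
\]
Choose $T$, depending only on $J$, so that the integral of $|c_1\cdots c_J|$
over the event $\max_j|c_j|>T$ is at most $b_J/2$. Since $|D_B|\leq1$ and
$\bbE|c_1\cdots c_J|<1$, there is a fixed vector $c$ with
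$\max_j|c_j|\leq T$ such that $w=w_c$ satisfies
$|\bbE D_B(g+w)|\geq b_J/2$. The law of $g$ is symmetric, so, replacing $w$
with $-w$ if necessary, we may assume that this mean is positive. Then
\[
\Pr\{g+w\in Y\}\geq\frac{b_J}4,\quad\mbox{where}\quad
Y=\Big\{u\in\cH_n^\bbR:\,D_B(u)\geq\frac{b_J}4\Big\}.
\]
The density of the law of $g+w$ with respect to the law of $g$ has second
moment $\exp((2n+1)\|w\|^2)$. By the Cauchy--Schwarz inequality,
\[
\Pr\{g\in Y\}\geq\Big(\frac{b_J}4\Big)^2\exp\big(-(2n+1)\|w\|^2\big).
\]
Finally, $\|w\|^2\leq C(JTN)^2r$, $nr\geq1$, and $b_J/4\geq e^{-C/\delta}$ by
(\ref{bJ}). This gives (\ref{ldp}).
\end{proof}

\section{Absence of exact odd resonances}

An exact relation in place of (\ref{small}) would be the natural way to get a
defect of constant size on a cap of fixed radius. Remark~\ref{order} excludes
it for the phases (\ref{phase}). The obstruction is in fact general.

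\begin{theorem}\label{parity}
Let $S_1,\dots,S_J$ be real analytic functions on a domain $U\subset\bbS^2$
such that $|\nabla S_j|=1$ for all $j$. If $S_1+\dots+S_J$ is constant, then
$J$ is even.
\end{theorem}

We use the converse of Abel's theorem, which goes back to Lie and Darboux
(see \cite{Gr} or \cite[Ch.~4]{PP}).

\begin{theorem}[\cite{Gr}]\label{abel}
Let $\Gamma_1,\dots,\Gamma_d$ be germs of smooth complex curves in
$\bbC\bbP^2$ which meet a line $\ell_0$ transversally at distinct points, and
let $\omega_j$ be a nonzero holomorphic $1$-form on $\Gamma_j$. For lines
$\ell$ near $\ell_0$, put $\pi_j(\ell)=\ell\cap\Gamma_j$. If
$\sum_j\pi_j^*\omega_j=0$, then there exist an algebraic curve $\Gamma$ of
degree $d$ containing all the germs and a rational $1$-form on $\Gamma$ whose
restriction to each $\Gamma_j$ is $\omega_j$.\qed
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{parity}]
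Let $\scal{\ }{\ }$ be the standard bilinear form on $\bbC^3$. Put
$p_j(x)=x\times\nabla S_j(x)$. These are unit vectors orthogonal to $x$, and
their sum is zero. The integral curves of $\nabla S_j$ are arcs of great
circles, and $p_j$ is constant along each of them, being its pole.
Differentiating the identity $\scal{p_j(x)}x=0$ in the direction $p_j(x)$, we
get $\scal{dp_j(p_j)}x=-1$. Hence $p_j$ has rank one, and it locally maps $U$
onto an analytic arc which is transversal at $p_j(x)$ to the great circle
$x^\bot\cap\bbS^2$.

Passing to a smaller domain, we may assume that any two of the vectors $p_j$
either coincide up to sign everywhere or are nowhere proportional. After
collecting terms and renumbering, the relation takes the form
\begin{equation}\label{rel}
\sum_{j=1}^dm_jp_j=0,\qquad\sum_{j=1}^dm_j\equiv J\pmod2,
\end{equation}
where $m_j$ are nonzero integers and $p_1,\dots,p_d$ are pairwise
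nonproportional. If $d=0$, there is nothing to prove.

Fix $x_0\in U$. Project the arcs to $\bbR\bbP^2$ and complexify them. We get
germs $\Gamma_1,\dots,\Gamma_d$ which meet the line $\ell_0=x_0^\bot$
transversally at distinct points. On each $\Gamma_j$ there is a holomorphic
lift $P:\Gamma_j\to\bbC^3$ such that $\scal PP=1$ and
$P(\pi_j(x^\bot))=p_j(x)$. By (\ref{rel}) and analytic continuation,
$\sum_jm_jP\circ\pi_j=0$ for all complex lines near $\ell_0$. Thus
Theorem~\ref{abel} applies to the forms $m_j\,d\scal bP$ for generic
$b\in\bbC^3$.

By the Bezout theorem, an irreducible curve of degree $d'$ contains at most
$d'$ of our germs. Since $\deg\Gamma=d$, each irreducible component of
$\Gamma$ contains exactly as many germs as its degree. In particular,
$\Gamma$ is the Zariski closure of the germs and does not depend on $b$.
Taking three independent vectors $b$, we obtain a $\bbC^3$-valued rational
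$1$-form $\Omega$ on $\Gamma$ which equals $m_j\,dP$ on $\Gamma_j$.

Let $\Gamma'$ be a component of degree $d'$. Choose a linear form $l$ which
does not vanish on any of the germs, and set $v=z/l(z)$, where $z$ is the
vector of homogeneous coordinates. On $\Gamma_j\subset\Gamma'$ we have $P=hv$
for some holomorphic function $h$, so
\[
v\times\Omega=m_jh\;v\times dv.
\]
Since $l(v)=1$ and $v$ is not constant, $v\times dv\not\equiv0$. Therefore
the functions $m_jh$ are the restrictions of a single rational function $F$
on $\Gamma'$. The equality $\scal PP=1$ gives
\begin{equation}\label{square}
F^2\scal vv=m_j^2
\end{equation}
on $\Gamma_j$, hence on the whole of $\Gamma'$. It follows that $|m_j|$ is the
same for all $d'$ germs lying on $\Gamma'$. By (\ref{rel}), it suffices to
show that $d'$ is even.

The curve $\Gamma'$ contains a real arc, so it is invariant under complex
conjugation and differs from the conic $\scal zz=0$. On the normalization of
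$\Gamma'$, this conic cuts out a divisor of degree $2d'$. By (\ref{square}),
$\scal zz=m_j^2\,l(z)^2/F^2$, so the divisor has the form $2E$, where
$\deg E=d'$. Conjugation preserves $E$ and fixes none of its points, because
the conic has no real points. Hence $d'$ is even.
\end{proof}

Consequently, the values of a fixed finite superposition of analytic waves
are distributed symmetrically in the limit.

\begin{corollary}\label{finite}
Let $S_1,\dots,S_d$ be real analytic solutions of $|\nabla S|=1$ on a domain
$U\subset\bbS^2$, let $A_1,\dots,A_d$ be continuous complex functions on a
compact set $K\subset U$, and let
\[
u_n=\Re\sum_{j=1}^dA_je^{i(nS_j+\theta_{j,n})}+o(1)
\]
uniformly on $K$, where $u_n$ are real measurable functions and
$\theta_{j,n}\in\bbR$. Then $\int_K\Phi(u_n)\,d\sigma\to0$ for every
continuous odd function $\Phi$.
\end{corollary}

\begin{proof}
By the Weierstrass theorem, we may take $\Phi(t)=t^J$ with odd $J$. Up to
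$o(1)$, the integral is then a finite sum of terms
$\int_KAe^{inS}\,d\sigma$ with unimodular coefficients, where $A$ is
continuous and $S$ is a sum of $J$ functions $\pm S_j$. By
Theorem~\ref{parity}, $S$ is not constant, so $\nabla S\neq0$ almost
everywhere. The image of the measure $A\,d\sigma$ under $S$ is therefore
absolutely continuous, and the Riemann--Lebesgue lemma applies.
\end{proof}

\begin{remark}\rm
Theorem~\ref{parity} is evidence in favor of the symmetry conjecture, but
Corollary~\ref{finite} says nothing about harmonics composed of a growing
number of waves, such as those in Theorem~\ref{main}. In our construction,
$J$ waves give a defect $C^{-J}$ on a set of measure about $n^{-C/J}$, and
(\ref{intro}) balances these two losses. I do not know whether
$\log(1/D_n)$ actually has the order $\sqrt{\log n}$ for even $n$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{DF} H.~Donnelly, C.~Fefferman, {\it Nodal sets of eigenfunctions on
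Riemannian manifolds}, Invent. Math. {\bf 93} (1988), 161--183.

\bibitem{Gi} V.\,M.~Gichev, {\it Some remarks on spherical harmonics},
St.~Petersburg Math. J. {\bf 20} (2009), 553--567.

\bibitem{Gr} P.\,A.~Griffiths, {\it Variations on a theorem of Abel},
Invent. Math. {\bf 35} (1976), 321--390.

\bibitem{MaW} D.~Marinucci, I.~Wigman, {\it The defect variance of random
spherical harmonics}, arXiv:1103.0232.

\bibitem{MT1} \'A.\,D.~Mart\'{\i}nez, F.~Torres de Lizaur, {\it Distribution
symmetry of toral eigenfunctions}, Rev. Mat. Iberoam. {\bf 38} (2022).

\bibitem{MT2} \'A.\,D.~Mart\'{\i}nez, F.~Torres de Lizaur, {\it Sign
equidistribution of Legendre polynomials}, arXiv:2205.14493.

\bibitem{MuW} S.~Muirhead, I.~Wigman, {\it Sign-balance of random Laplace
eigenfunctions}, arXiv:2604.22567.

\bibitem{NPS} F.~Nazarov, L.~Polterovich, M.~Sodin, {\it Sign and area in
nodal geometry of Laplace eigenfunctions}, Amer. J. Math. {\bf 127} (2005),
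879--910.

\bibitem{PP} J.\,V.~Pereira, L.~Pirio, {\it An invitation to web geometry},
IMPA Monographs, vol.~2, Springer, 2015.

\bibitem{Ro} M.~Rossi, {\it The defect of random hyperspherical harmonics},
arXiv:1605.03491.

\end{thebibliography}

\end{document}
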